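\documentclass[preprint,number,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}

\title{Wald Entropy and Hawking Radiation from Integrable Virasoro Charges at a Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct two commuting Virasoro algebras from the diffeomorphism degrees of freedom at a horizon, in any diffeomorphism covariant theory of gravity and any dimension $D\geq 3$. The charges are integrable to all orders, their central charge is a constant on phase space, and the horizon need not be stationary or axisymmetric. The Cardy formula gives the Wald entropy $S$ identically, with no cutoff, and we show that this holds for every local construction that reproduces the angular momentum and is regular at the horizon. We quantize the algebra and show that, if the quantum theory is modular invariant, the number of primary states with given angular momentum and entropy at most $S$ is asymptotic to $e^S/S$, independently of the central charge. Coupling these states to a classical scalar field gives the Hawking spectrum of a rotating horizon.
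\end{abstract}

\maketitle

\section{Introduction}

The entropy and temperature that Bekenstein and Hawking assigned to a black hole \cite{Bekenstein,Hawking} depend on very little besides the geometry of its horizon. This has encouraged the hope that they can be explained by a symmetry, without knowing the microscopic theory in detail.

The model for such an explanation is the BTZ black hole. There the phase space carries two Virasoro algebras with a fixed central charge \cite{BrownHenneaux}, and the Cardy formula \cite{Cardy} reproduces the entropy of every black hole in the theory \cite{Strominger}. Carlip \cite{Carlip99} and Solodukhin \cite{Solodukhin} proposed that a similar symmetry acts at any horizon, and versions of their argument have been given for higher curvature gravity \cite{ZhangWang} and for a BMS algebra \cite{CarlipBMS}.

In \cite{Chung}, Chung applied this idea to non-extremal isolated horizons in Einstein gravity, using a Liouville-like action for the diffeomorphisms that preserve the horizon. The action is valid to leading order in the fluctuations. The Cardy entropy is proportional to a cutoff length, and agrees with the area law when this length is set equal to the inverse surface gravity. Following \cite{EmparanSachs}, the same work coupled the horizon to a classical scalar field and found a Planck spectrum, up to normalization, by assuming a thermal distribution of initial states.

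Later work has replaced the cutoff by the period of an angle. Haco, Hawking, Perry and Strominger found two Virasoro algebras at the Kerr horizon \cite{HHPS}, and Chen et al.\ extended them to axisymmetric bifurcate Killing horizons in Einstein gravity \cite{CCLST}. These charges are defined about a given background, with a central charge that depends on it. They need either a counterterm, whose choice can change the entropy by a factor of two \cite{ChandraSperanza}, or integrability conditions tied to the background \cite{CCLST,Chen}. Averin allowed the vector fields to depend on the metric, but determined them only at one point of phase space \cite{Averin}. A recent analysis found an obstruction to integrating the charges of \cite{HHPS} on the Kerr family, and no central extension in a smooth sector where nonlinear charges do exist \cite{Setiawan}. Three things have therefore been lacking: charges that are integrable on a whole phase space, a quantum realization of their algebra, and a regime in which the Cardy formula applies \cite{WangZheng}.

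In this paper we supply all three. Our result differs in three main ways from those above. Firstly, the algebra is exact, and has the same central charge for all horizons. It exists for any covariant Lagrangian and any horizon topology, and needs no Killing vector. Secondly, we classify the local constructions of this kind, and find that under two physical conditions they all give the Wald entropy. Thirdly, the central charge stays fixed as the horizon grows, so that the Cardy formula can be proved with an error term. Like every argument based on that formula, the count of states assumes that the quantum theory is modular invariant. The classical results do not use this assumption.

Several of our ingredients are known. We use the extended phase space of \cite{DonnellyFreidel,Speranza}, whose boost and diffeomorphism charges also appear in \cite{Donnay}. In three dimensions these charges can be traded for two $u(1)$ currents, from which a twisted Sugawara construction produces Virasoro algebras \cite{Afshar} (see also \cite{Adami}); the twist is then fixed by matching to spatial infinity, or by demanding the correct entropy \cite{Cvetkovic}. In higher dimensions the corresponding current algebra is nonlinear, and is of Heisenberg form only for restricted configurations, which exclude Kerr \cite{Grumiller} (a different proposal for Kerr is \cite{Gonzalez}). We remove this obstacle by integrating over the transverse directions \emph{before} forming the currents, and we fix the twist by a condition at the horizon.

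In Sec.~\ref{sec-CFT} we construct the Virasoro charges and establish their uniqueness. In Sec.~\ref{sec-Entropy} we obtain the Wald entropy, quantize the algebra, and count states. In Sec.~\ref{sec-Hawking} we apply the count to Hawking radiation, and Sec.~\ref{sec-conc} contains our conclusions. Two longer calculations are given in the appendices. We set $\hbar=1$.

\section{Conformal Field Theory at the Horizon}\label{sec-CFT}

We first describe the phase space and its linear charges, and then build the Virasoro generators from them.

\subsection{Boundary Conditions and Noether Charges}

Consider a diffeomorphism covariant Lagrangian $D$-form $\mathbf{L}$, depending on the metric and on tensor matter fields, which we denote collectively by $\Psi$. On shell we have $\delta\mathbf{L}=\rd\theta$, and the Noether charge of a vector field $\xi$ is defined by $\rd\mathbf{Q}_\xi=\theta(\Psi,\mathcal{L}_\xi\Psi)-\iota_\xi\mathbf{L}$. Iyer and Wald showed that $\theta$ and $\mathbf{Q}_\xi$ can be chosen covariant, with $\mathbf{Q}_\xi$ linear in $\xi^\mu$ and $\nabla_{[\mu}\xi_{\nu]}$, and with the coefficient of the latter given by $E^{\mu\nu\rho\sigma}$, the variational derivative of the Lagrangian with respect to the Riemann tensor \cite{IyerWald}. We make this choice.

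Let $\Sigma$ be a closed, oriented cross-section of a horizon. In \textbf{Gaussian null coordinates}, with an affine parameter $V$ along the generators, the metric is
\begin{equation}\label{eq-GN}
\rd s^2=2\,\rd V\rd r+r^2\mathcal{F}\,\rd V^2+2rh_i\,\rd V\rd x^i+g_{ij}\,\rd x^i\rd x^j .
\end{equation}
We keep only two features of this form as boundary conditions:
\begin{enumerate}
\item The hypersurface $r=0$ is null, and $\Sigma$ lies at $V=r=0$.
\item At $\Sigma$ the metric is $2\,\rd V\rd r+g_{ij}\rd x^i\rd x^j$.
\end{enumerate}
These restrict the coordinates and not the geometry. In particular, the area, the expansion and the flux through the horizon are all free to vary. The conditions are preserved by the vector fields
\begin{equation}\label{eq-xi}
\xi=Y^i(x)\,\partial_i+f(x)\,(r\partial_r-V\partial_V),
\end{equation}
which combine a diffeomorphism of $\Sigma$ with a boost of its normal plane. After integrating by parts on $\Sigma$, their Noether charge takes the form
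\begin{equation}\label{eq-Q}
-\int_\Sigma\mathbf{Q}_\xi=\int_\Sigma\left(Y^i\,\bj_i+f\,\bn\right),\qquad
\bn=-\sqrt{\det g_{ij}}\;E^{\mu\nu\rho\sigma}\varepsilon_{\mu\nu}\varepsilon_{\rho\sigma},
\end{equation}
where $\varepsilon_{\mu\nu}$ is the binormal and $\bj_i$ is a smooth density whose explicit form we will not need. The \textbf{Wald entropy} is
\begin{equation}
S=2\pi\int_\Sigma\bn .
\end{equation}
In Einstein gravity $\bn=\sqrt{\det g_{ij}}/8\pi G$ and $\bj_i=\bn\,h_i/2$, so that $S=A/4G$ for any cross-section. In higher derivative theories $S$ is unambiguous on stationary horizons, and otherwise is one of several possible extensions \cite{JKM}. We restrict attention to solutions with $\bn>0$, which is automatic in Einstein gravity.

\subsection{Horizon Frames}\label{sec-Frames}

The degrees of freedom that we study are the finite versions of (\ref{eq-xi}),
\begin{equation}\label{eq-Phi}
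\Phi:\ (V,r,x)\mapsto\left(e^{-\lambda(x)}V,\ e^{\lambda(x)}r,\ X(x)\right).
\end{equation}
We call $(X,\lambda)$ a \textbf{frame}. Let $\mathcal{C}$ be a Cauchy surface for the exterior, with inner boundary $\Sigma$. Evaluating the symplectic potential on $\Phi^*\Psi$ gives, up to a total variation,
\begin{equation}\label{eq-Theta}
\Theta=\int_{\mathcal{C}}\theta(\Psi,\delta\Psi)+\int\left(X^*\bj_i\,\delta X^i+X^*\bn\,\delta\lambda\right).
\end{equation}
This is the potential of \cite{DonnellyFreidel,Speranza}, and involves no expansion in $r$ or in the size of the diffeomorphism (see \ref{app-Theta}). The symplectic form is $\Omega=\delta\Theta$. The conditions at the outer boundary of $\mathcal{C}$ play no role in what follows.

We label the points of $\Sigma$ by an angle $\vp\sim\vp+2\pi$ and by a point of a compact transverse space $B$, which may have a boundary and several components. Thus $\lambda$ is a smooth function on $S^1\times B$, and $X:S^1\times B\to\Sigma$ is a smooth map that takes the interior diffeomorphically onto $\Sigma$ minus a set of measure zero. On a two-sphere these are the usual polar coordinates, and for $D=3$ the space $B$ is a point. Such maps exist for any $\Sigma$ when $D\geq4$: we cut $\Sigma$ into finitely many cells, parametrize each as a disc times a cube (allowing the parametrization to degenerate on the boundary), and use polar coordinates in the disc. We take (\ref{eq-Theta}) as the definition of the phase space for all these frames. Note that only the labels degenerate on the boundary of $B$. The fields $\Psi$ are smooth everywhere, so the second integral in (\ref{eq-Theta}) is finite.

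Now consider the changes of frame that depend only on $\vp$,
\begin{equation}\label{eq-frame}
\delta_{\epsilon,f}X^i=\epsilon\,X^{i\prime},\qquad
\delta_{\epsilon,f}\lambda=\epsilon\,\lambda'+f,\qquad
\delta_{\epsilon,f}\Psi=0,
\end{equation}
where a prime denotes $\partial_\vp$. They act on $\Phi^*\Psi$ as the diffeomorphisms $\epsilon\,\partial_\vp+f(r\partial_r-V\partial_V)$. They leave $\Theta$ invariant, since $\epsilon$ is a change of integration variable and $f$ drops out of $\delta\lambda$. They are therefore Hamiltonian, with $\Omega(\delta,\delta_{\epsilon,f})=\delta H[\epsilon,f]$ and
\begin{equation}\label{eq-H}
H[\epsilon,f]=\Theta(\delta_{\epsilon,f})=\av{\epsilon j+fn},\qquad
\av{\,\cdot\,}:=\frac{1}{2\pi}\oint\rd\vp\,(\,\cdot\,),
\end{equation}
where
\begin{equation}
n(\vp):=2\pi\int_B X^*\bn,\qquad
j(\vp):=2\pi\int_B\left(X^*\bj_i\,X^{i\prime}+X^*\bn\,\lambda'\right).
\end{equation}
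Under (\ref{eq-frame}) these transform as $\delta n=(\epsilon n)'$ and $\delta j=\epsilon j'+2\epsilon'j+nf'$. As $n>0$, we may define $a:=j/n$, and we find
\begin{equation}\label{eq-na}
\delta n=(\epsilon n)',\qquad\delta a=(\epsilon a)'+f'.
\end{equation}
It follows that the zero modes
\begin{equation}
N:=\av{n}=\frac{S}{2\pi},\qquad J:=N\av{a}
\end{equation}
are invariant under (\ref{eq-frame}). We can always reparametrize $\vp$ to make $n$ constant, and then choose $f$ to make $a$ constant. We call such a configuration \textbf{uniform}. In a uniform frame $J=\av{j}$ is the charge of $\partial_\vp$, which is the usual horizon angular momentum when $\partial_\vp$ is a Killing vector.

Any functional $F[n,a]$ is now a well-defined Hamiltonian. Denoting its functional derivatives by $F_n$ and $F_a$, we have
\begin{equation}\label{eq-param}
\delta F=\av{F_n\delta n+F_a\delta a}=\av{\epsilon\,\delta j+f\,\delta n},\qquad
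\epsilon=\frac{F_a}{n},\quad f=F_n-\frac{aF_a}{n}.
\end{equation}
Thus $F$ generates the change of frame with these field-dependent parameters. Substituting them in (\ref{eq-na}) gives $\delta n=F_a'$ and $\delta a=F_n'$, so the Poisson bracket is
\begin{equation}\label{eq-PB}
\{F,\tilde F\}=\av{F_n\tilde F_a'+F_a\tilde F_n'}.
\end{equation}
This bracket has constant coefficients in every dimension. If we had divided $\bj_i$ by $\bn$ point by point, as in \cite{Grumiller}, there would be a further term involving the curl of $\bj_i/\bn$. No such term can occur on a circle.

\subsection{Integrable Virasoro Charges}\label{sec-Vir}

Fix a constant $k>0$, and define
\begin{equation}\label{eq-T}
\alpha_\pm:=\frac{n}{k}\pm a,\qquad
T^\pm:=\frac{k}{4}\alpha_\pm^2\pm\frac{k}{2}\alpha_\pm',\qquad
L^\pm[\zeta]:=\av{\zeta\,T^\pm},
\end{equation}
for any periodic function $\zeta(\vp)$. We write $L_0^\pm:=L^\pm[1]$. For $F=L^\pm[\zeta]$ we have $F_n=\frac12(\zeta\alpha_\pm\mp\zeta')$ and $F_a=\pm kF_n$. By (\ref{eq-param}), this charge generates the diffeomorphism
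\begin{equation}\label{eq-vec}
\xi^\pm_\zeta=\frac{\zeta\alpha_\pm\mp\zeta'}{\alpha_++\alpha_-}\,
\Big[\pm\partial_\vp+\alpha_\mp\,(r\partial_r-V\partial_V)\Big].
\end{equation}
Unlike the vector fields of \cite{HHPS,CCLST}, these are smooth in $V$ and $r$ at a bifurcation surface.

To find the algebra, note that $\delta n=\pm kF_n'$ and $\delta a=F_n'$, so that $L^\pm[\zeta]$ leaves $\alpha_\mp$ unchanged. In terms of $w:=\pm\alpha_\pm$ we have $T^\pm=\frac k4w^2+\frac k2w'$ and $\delta w=\pm[(\zeta w)'-\zeta'']$. Therefore
\begin{align}
\delta T^\pm&=\pm\frac k2\left[w(\zeta w)'-w\zeta''+(\zeta w)''-\zeta'''\right]\nonumber\\
&=\pm\left[\zeta\,T^{\pm\prime}+2\zeta'\,T^\pm-\frac k2\zeta'''\right],\label{eq-dT}
\end{align}
and we obtain
\begin{align}
\{L^\pm[\zeta_1],L^\pm[\zeta_2]\}&=\pm\left(L^\pm[\zeta_1\zeta_2'-\zeta_1'\zeta_2]-\frac{c}{12}\av{\zeta_1\zeta_2'''}\right),\nonumber\\
\{L^+[\zeta_1],L^-[\zeta_2]\}&=0,\qquad\qquad c=6k .\label{eq-Vir}
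\end{align}
This is our first result: \emph{the charges (\ref{eq-T}) are integrable on the whole phase space (\ref{eq-Theta}), and form two commuting Virasoro algebras with the constant central charge $6k$.} It is a statement about the Lie algebra. A sufficiently large finite transformation may leave the region $n>0$.

The difference of the two stress tensors is $T^+-T^-=j+n'$. Hence $L^+[\zeta]-L^-[\zeta]$ generates the field-independent diffeomorphism
\begin{equation}
\zeta\,\partial_\vp-\zeta'\,(r\partial_r-V\partial_V),
\end{equation}
which on $V=0$ is the vector field of the Kerr/CFT correspondence \cite{KerrCFT}.

\subsection{Uniqueness of the Charges}\label{sec-Unique}

The definition (\ref{eq-T}) might seem arbitrary. For example, rescaling the term $\alpha_\pm'$ would preserve the form of the algebra while changing $c$. We now determine how much freedom there really is.

Let $\tilde T^\pm$ be any smooth functions of $n$, $a$ and finitely many of their derivatives, with no explicit dependence on $\vp$. Suppose that they obey the algebra (\ref{eq-Vir}) with constants $\tilde c^\pm$ in place of $c$, and that they are positive on a connected open set $U$ of constant values $(n,a)$. We impose two conditions:
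\begin{enumerate}
\item The spin is the angular momentum: $\tilde T^+-\tilde T^-=na$ on $U$.\label{cond-J}
\item On a stationary non-extremal horizon with $(n,a)\in U$, both stress tensors are regular at the bifurcation surface when referred to the affine parameter.\label{cond-reg}
\end{enumerate}
Condition \ref{cond-reg}, which we make explicit below, is the usual requirement that singles out the Hartle-Hawking state \cite{ChristensenFulling}. We will show that \emph{there is a constant $k>0$ such that $\tilde T^\pm=\frac k4\alpha_\pm^2$ on $U$, and $\tilde c^+=\tilde c^-=6k$.}

About a uniform configuration we can write $\delta\tilde T^\pm=D^\pm_n(\partial_\vp)\delta n+D^\pm_a(\partial_\vp)\delta a$. The $D$'s are polynomials, whose constant terms are the partial derivatives of $\tilde T^\pm$ on $U$. Taking $\zeta_1=e^{-ip\vp}$ and $\zeta_2=e^{ip\vp}$ in (\ref{eq-PB}) and (\ref{eq-Vir}) gives
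\begin{align}
D_n^\pm(ip)D_a^\pm(-ip)+D_a^\pm(ip)D_n^\pm(-ip)&=\pm\left(2\tilde T^\pm+\tilde c^\pm p^2/12\right),\nonumber\\
D_n^+(ip)D_a^-(-ip)+D_a^+(ip)D_n^-(-ip)&=0,
\end{align}
for all integers $p\neq0$. As both sides are polynomials, these equations also hold at $p=0$:
\begin{equation}
\partial_n\tilde T^\pm\,\partial_a\tilde T^\pm=\pm\tilde T^\pm,\qquad
\partial_n\tilde T^+\partial_a\tilde T^-+\partial_a\tilde T^+\partial_n\tilde T^-=0 .
\end{equation}
In terms of $y:=\sqrt{\tilde T^+}+\sqrt{\tilde T^-}$ and $z:=\sqrt{\tilde T^+}-\sqrt{\tilde T^-}$ they become
\begin{equation}\label{eq-yz}
\partial_ny\,\partial_ay=0,\qquad\partial_nz\,\partial_az=0,\qquad
\partial_ny\,\partial_az+\partial_ay\,\partial_nz=1 .
\end{equation}
(These say that $y$ and $z$ are flat coordinates for the bracket, in the sense of Dubrovin and Novikov \cite{DN}.) At each point either $\partial_ay=\partial_nz=0$ or $\partial_ny=\partial_az=0$. The two alternatives are closed and exclude each other, so one of them holds on all of $U$. In the first case $\partial_ny$ is locally a function of $n$, $\partial_az$ is locally a function of $a$, and their product is $1$. They are therefore constants $\mu$ and $1/\mu$. Condition \ref{cond-J} says that $yz=na$, which removes the constants of integration, so that $y=\mu n$ and $z=a/\mu$. The second case exchanges $y$ and $z$. In both cases
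\begin{equation}
\tilde T^\pm=\frac14\left(\mu n\pm\frac a\mu\right)^2=\frac k4\alpha_\pm^2,\qquad k:=\mu^{-2}.
\end{equation}

To apply Condition \ref{cond-reg} we need the dependence of $\tilde T^\pm$ on the Killing time $u$, which is related to the affine parameter by $V=e^{\kappa u}$, with $\kappa$ the surface gravity. At the bifurcation surface the Killing vector is $\kappa(V\partial_V-r\partial_r)$, whose charge is $-\kappa N$. At a uniform configuration we have $\delta\tilde L_0^\pm=\frac k2\alpha_\pm\av{\delta\alpha_\pm}$ and $\delta N=\frac k2\av{\delta\alpha_++\delta\alpha_-}$. There is therefore exactly one combination of zero modes that acts on this configuration as the Killing vector, namely
\begin{equation}
-\left(v_+\tilde L_0^++v_-\tilde L_0^-\right),\qquad v_\pm=\frac{\kappa}{\alpha_\pm}.
\end{equation}
This is the generator of time translations in the conformal theory. Under its flow $\partial_u\tilde T^\pm=\mp v_\pm\tilde T^{\pm\prime}$, so the chiral coordinates are $x_\pm=u\mp\vp/v_\pm$. In these coordinates the stress tensors are $v_\pm^2\tilde T^\pm=k\kappa^2/4$.

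Along each generator of the horizon, $W_\pm:=e^{\kappa x_\pm}$ is proportional to $V$. The Schwarzian derivative of $W_\pm$ with respect to $x_\pm$ is $-\kappa^2/2$, so the finite form of the transformation law (\ref{eq-dT}) gives
\begin{equation}\label{eq-reg}
\tilde T_{W_\pm W_\pm}=\frac{1}{\kappa^2W_\pm^2}\left(\frac{k\kappa^2}{4}-\frac{\tilde c^\pm\kappa^2}{24}\right)
=\frac{6k-\tilde c^\pm}{24\,W_\pm^2}.
\end{equation}
This is finite at $V=0$ if and only if $\tilde c^\pm=6k$, which completes the argument. It also shows that the charges (\ref{eq-T}) satisfy Condition \ref{cond-reg} on all such horizons at once.

Note that the coordinates $x_\pm$ have periods $2\pi|\alpha_\pm|/\kappa$. These take the place of the cutoff in \cite{Chung}, but they are determined by the state and cannot be adjusted independently of $c$.

\section{Horizon Entropy}\label{sec-Entropy}

We now apply the Cardy formula, first to the classical charges and then in the quantum theory.

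The zero modes obey $L_0^\pm=\frac k4\av{\alpha_\pm^2}\geq\Delta^\pm$, where
\begin{equation}\label{eq-Delta}
\Delta^\pm:=\frac k4\av{\alpha_\pm}^2=\frac{1}{4k}\left(N\pm\frac{kJ}{N}\right)^2,
\end{equation}
with equality in a uniform frame. The weights $\Delta^\pm$ are invariant under both algebras, and can be read off from $T^\pm$ alone. Indeed, the equation $k\psi''=T^\pm\psi$ has the solution $\psi=\exp(\pm\frac12\int\alpha_\pm\rd\vp)$, so the trace of its monodromy is $2\cosh(2\pi\sqrt{\Delta^\pm/k})$.

Provided that $k|J|\leq N^2$, both $\av{\alpha_\pm}$ are non-negative, and we find
\begin{equation}\label{eq-Cardy}
2\pi\sqrt{\frac{c\Delta^+}{6}}+2\pi\sqrt{\frac{c\Delta^-}{6}}=2\pi N=S,\qquad\Delta^+-\Delta^-=J .
\end{equation}
Thus \emph{the Cardy entropy and the Wald entropy are the same function on this region of phase space.} Neither $k$ nor the choice of the angle $\vp$ affects the result, and by Sec.~\ref{sec-Unique} any other local construction obeying our two conditions gives the same answer in a uniform frame. The restriction on $J$ is mild. For example, Kerr horizons have $|J|\leq N$, so a single algebra covers the whole family from Schwarzschild to extremality, once $S\geq2\pi k$.

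It is useful to compare with two known cases. For the BTZ black hole $N=r_+/4G$ and $\av{a}=r_-/\ell$. The choice $k=\ell/4G$ then gives $c=3\ell/2G$ and $\Delta^\pm=(\ell M\pm J)/2$, as in \cite{Strominger}. For a uniform horizon in Einstein gravity we have
\begin{equation}
\alpha_+-\alpha_-=\frac{16\pi GJ}{A},\qquad c=\frac{3A}{2\pi G(\alpha_++\alpha_-)}.
\end{equation}
These are precisely the relations found in \cite{CCLST,Chen}, where $\alpha_\pm/2\pi$ are temperatures that are held fixed. We see that the way to extend those results to nonlinear order is to hold $c$ fixed and to treat the temperatures as fields.

Since the bracket (\ref{eq-PB}) is that of a free field, the algebra can be quantized exactly. (In doing so we do not impose the inequality $n>0$ on the fluctuations.) The modes $b^\pm_m:=\sqrt{k/2}\,\av{e^{\pm im\vp}\alpha_\pm}$ become two commuting sets of oscillators with $[b^\pm_m,b^\pm_p]=m\,\delta_{m+p,0}$. After normal ordering, and a shift of $L_0$ by a constant, the modes of (\ref{eq-T}) are
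\begin{equation}\label{eq-Lm}
\hat L^\pm_m=\frac12\sum_p:\!b^\pm_{m-p}b^\pm_p\!:\;-\;im\sqrt{\frac k2}\,b^\pm_m+\frac k4\,\delta_{m,0}.
\end{equation}
This is a standard unitary representation of the Virasoro algebra \cite{KacRaina}. Its central charge and lowest weights are
\begin{equation}
\hat c=1+6k,\qquad h^\pm=\frac12(b_0^\pm)^2+\frac k4=\Delta^\pm+\frac{\hat c-1}{24}.
\end{equation}
As $\hat c>1$ and $h^\pm>0$, each Fock space is irreducible. The operators $N$ and $J$ commute with all the oscillators, so they label primary states, and (\ref{eq-Cardy}) becomes the exact relation
\begin{equation}\label{eq-Sq}
S=2\pi\sqrt k\left(\sqrt{\Delta^+}+\sqrt{\Delta^-}\right),\qquad J=h^+-h^- .
\end{equation}
Descendants differ from their primary only by a change of frame, so the states to be counted at given $S$ and $J$ are the primaries.

The oscillators do not tell us how many primaries there are \cite{CarlipBTZ,Setiawan}. At this point we make the assumption that underlies every use of the Cardy formula. We assume that the Hilbert space of the horizon is a sum of unitary representations of the two algebras, with a unique vacuum, and that its torus partition function converges and is modular invariant. Such spectra exist, for instance for every integer $\hat c\geq2$, and we need no gap or sparseness condition.

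Let $\mathcal{N}_J(S)$ be the number of primaries with spin $J$ and $\Delta^\pm\geq0$ whose entropy (\ref{eq-Sq}) is at most $S$. In \ref{app-Count} we prove that, for any fixed $k$ and $C_0$,
\begin{equation}\label{eq-count}
\mathcal{N}_J(S)=\frac{e^S}{S}\left(1+O(S^{-1})\right)\quad\text{as }S\to\infty,\text{ uniformly for integers }|J|\leq C_0S .
\end{equation}
Equivalently, $\ln\mathcal{N}_J=S-\ln S+O(S^{-1})$. The method is that of \cite{MZ,PalSun,MP}, where the Cardy formula was made rigorous, in particular at fixed spin. Large spin has been treated assuming a twist gap \cite{PQvR}. We give a separate proof because a rotating black hole has $J$ of order $S$, and we do not wish to assume a gap.

Two features of (\ref{eq-count}) deserve comment. Firstly, the quantum correction to the central charge has cancelled, because the growth of primaries is governed by $\hat c-1=6k$. Secondly, $k$ has dropped out of the logarithmic and constant terms as well as the leading one. The reason is that
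\begin{equation}
\frac{e^S}{S}\,\rd S\,\rd J=e^S\,\rd N\,\rd\av{a},
\end{equation}
so the prefactor is just the flat measure on the zero modes of (\ref{eq-PB}). This logarithm belongs to the horizon theory. Loops of massless fields outside the horizon give further logarithms \cite{Sen}, which we have not included.

\section{Hawking Radiation}\label{sec-Hawking}

We now couple the quantized horizon to a classical scalar field, as in \cite{EmparanSachs,Chung}. Emitting one quantum changes $S$ by an amount of order one, which the leading Cardy formula cannot resolve. The estimate (\ref{eq-count}) does resolve it, so we need not assume that the horizon is in a thermal state. The remaining steps are the familiar argument from detailed balance \cite{BekensteinMeisels,MassarParentani}.

Consider a large, stationary, axisymmetric, non-extremal horizon with angular velocity $\Omega_H$, and a mode of a neutral scalar field with frequency $\omega$ and azimuthal number $m$. We assume that:
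\begin{enumerate}
\item The mode couples linearly to a horizon operator $\mathcal{O}$ and to its adjoint. As the matter field does not depend on the frame, $\mathcal{O}$ commutes with the nonzero oscillators and causes transitions between primaries.
\item The mass $M$ of a primary is the classical function of $S$ and $J$, so that $\delta M=\frac{\kappa}{2\pi}\delta S+\Omega_H\delta J$.
\item The golden rule applies, and the averaged transition rates vary slowly with $S$ and $J$.
\end{enumerate}
Let $I$ be the set of primaries with spin $J$ and entropy in $(S-1,S]$, and let $I'$ be the window into which they are taken by emission. It has spin $J-m$, and its entropy is lower by
\begin{equation}
\sigma=\frac{2\pi}{\kappa}(\omega-m\Omega_H).
\end{equation}
We take $S\to\infty$ with $\sigma$ and $m$ fixed. Since (\ref{eq-count}) is uniform in $J$, the numbers of states in the two windows obey
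\begin{equation}
|I|=(1-e^{-1})\frac{e^S}{S}\left(1+O(S^{-1})\right),\qquad\frac{|I'|}{|I|}\to e^{-\sigma}.
\end{equation}

Per unit flux of the classical wave, the mean probabilities of stimulated emission from $I$ and of absorption from $I'$ are $P_{\rm em}=\mathcal{W}/|I|$ and $P_{\rm abs}=\mathcal{W}/|I'|$. The same sum appears in both:
\begin{equation}
\mathcal{W}=2\pi\sum_{i\in I}\sum_{f\in I'}|\langle f|\mathcal{O}|i\rangle|^2\,\delta(M_i-M_f-\omega).
\end{equation}
Hence $P_{\rm em}=e^{-\sigma}P_{\rm abs}$, whatever the operator $\mathcal{O}$ may be. The difference $P_{\rm abs}-P_{\rm em}$ is the fraction $\mathcal{A}$ of the wave that is lost to the horizon. This is the greybody factor, which we take from the classical wave equation. Spontaneous emission has the same matrix element as stimulated emission, with a flux $\rd\omega/2\pi$ corresponding to one quantum per mode. The emission rate in this channel is therefore
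\begin{equation}
\rd\Gamma=\frac{\mathcal{A}}{e^{2\pi(\omega-m\Omega_H)/\kappa}-1}\,\frac{\rd\omega}{2\pi}.
\end{equation}
This is Hawking's result \cite{Hawking}, with its normalization. It includes the superradiant modes, for which the numerator and denominator are both negative.

\section{Conclusion}\label{sec-conc}

We have shown that the diffeomorphism degrees of freedom at a horizon carry two exact Virasoro algebras with a fixed central charge, in any covariant theory of gravity, and that their Cardy entropy is the Wald entropy. Among local constructions that reproduce the angular momentum and are regular at the horizon, the only freedom in the weights and central charges is the constant $k$. This constant affects neither the entropy, nor the count (\ref{eq-count}), nor the emission rate.

Our argument has the same logical status as the one for the BTZ black hole, and shares its main limitation. It does not identify the microstates, and modular invariance remains an assumption about the quantum theory. In addition, regularity at the horizon is a physical condition that we impose, and in general $L_0^++L_0^-$ is not the mass measured at infinity. It would be interesting to know whether matching to the exterior selects a value of $k$ in higher dimensions, as it does in three.

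\appendix

\section{Computing the Symplectic Potential}\label{app-Theta}

Here we derive (\ref{eq-Theta}). Let $\Phi$ be a diffeomorphism that has the form (\ref{eq-Phi}) near $\Sigma$ and is the identity far away. We have
\begin{equation}
\delta(\Phi^*\Psi)=\Phi^*(\delta\Psi+\mathcal{L}_\chi\Psi),\qquad\chi:=\delta\Phi\circ\Phi^{-1}.
\end{equation}
Near $\Sigma$, the vector field $\chi$ has the form (\ref{eq-xi}), with $Y^i\circ X=\delta X^i$ and $f\circ X=\delta\lambda$. Using the covariance of $\theta$ and the definition of $\mathbf{Q}_\chi$, we find on shell
\begin{equation}
\int_{\mathcal{C}}\theta\big(\Phi^*\Psi,\delta(\Phi^*\Psi)\big)=\int_{\Phi(\mathcal{C})}\big[\theta(\Psi,\delta\Psi)+\iota_\chi\mathbf{L}+\rd\mathbf{Q}_\chi\big].
\end{equation}
The surfaces $\mathcal{C}$ and $\Phi(\mathcal{C})$ both end on $\Sigma$, and bound an oriented region $\mathcal{R}$. Varying both the fields and the region gives
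\begin{equation}
\delta\int_{\mathcal{R}}\mathbf{L}=\int_{\Phi(\mathcal{C})}(\theta+\iota_\chi\mathbf{L})-\int_{\mathcal{C}}\theta .
\end{equation}
As $\Sigma$ is an inner boundary, it follows that
\begin{equation}
\int_{\mathcal{C}}\theta\big(\Phi^*\Psi,\delta(\Phi^*\Psi)\big)=\int_{\mathcal{C}}\theta(\Psi,\delta\Psi)-\int_\Sigma\mathbf{Q}_\chi+\delta\int_{\mathcal{R}}\mathbf{L}.
\end{equation}
The last term does not contribute to $\Omega$. Substituting (\ref{eq-Q}) in the second term and pulling back by $X$ gives (\ref{eq-Theta}).

\section{Counting the Primary States}\label{app-Count}

Here we prove (\ref{eq-count}). Constants may depend on the theory and on $C_0$, but not on $S$ or $J$.

\paragraph{The partition function}
For $\hat c>1$, the character of a unitary representation with weight $h>0$ is $q^{h-k/4}/\eta(q)$, and for $h=0$ there is an extra factor $1-q$. Set $q_\pm=e^{-\beta_\pm}$ with $\mathrm{Re}\,\beta_\pm>0$. Multiplying the partition function by $\eta(q_+)\eta(q_-)$ gives
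\begin{equation}
Z_p(\beta_+,\beta_-)=\sum_id_i\,e^{-\beta_+\Delta_i^+-\beta_-\Delta_i^-}=:e^{k(\beta_++\beta_-)/4}R(\beta_+,\beta_-).
\end{equation}
Each primary contributes a term with $d_i=1$. A primary with a vanishing weight contributes at most three extra terms with $d_i=\pm1$, in each of which some weight $h^\pm$ equals $1$. Modular invariance implies that all spins are integers and, by analytic continuation, that
\begin{equation}\label{eq-mod}
Z_p(\beta_+,\beta_-)=\frac{2\pi}{\sqrt{\beta_+}\sqrt{\beta_-}}\,Z_p\!\left(\frac{4\pi^2}{\beta_+},\frac{4\pi^2}{\beta_-}\right).
\end{equation}

Let $P(s)$ be the sum of $e^{-s(h^++h^-)}$ over primaries, so that $(1-e^{-s})^2P(s)\leq R(s,s)\leq P(s)$. For $s\leq2\pi$, equation (\ref{eq-mod}) gives $R(s,s)\leq\frac{2\pi}{s}e^{2\pi^2k/s}P(2\pi)$. Since $P$ is decreasing, we obtain for all $s>0$
\begin{equation}\label{eq-P}
P(s)\leq C(1+s^{-3})\,e^{2\pi^2k/s}.
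\end{equation}
If $s$ is the smaller of the real parts of the two arguments of $R$, then
\begin{equation}\label{eq-Rbound}
|R|\leq4P(s),\qquad R=1+O(e^{-\delta s})\quad\text{for }s\geq1,
\end{equation}
with some $\delta>0$. The second estimate holds because the vacuum is unique and the spectrum is discrete.

\paragraph{Smoothing the count}
Given $S$ and $J$, solving (\ref{eq-Sq}) gives the weights
\begin{equation}
\Delta_0^\pm=\frac{S^2}{16\pi^2k}\pm\frac J2+\frac{\pi^2kJ^2}{S^2}.
\end{equation}
We define $E:=\Delta^++\Delta^-$, $E_0:=\Delta_0^++\Delta_0^-$ and $\beta:=4\pi^2k/S$. Then
\begin{equation}
\beta\Delta_0^\pm=\frac S4+\gamma_\pm,\qquad\gamma_\pm=O(1),\qquad\gamma_++\gamma_-=O(S^{-1}).
\end{equation}
At fixed $J$ the entropy increases with $E$, so we must count the primaries with $|J|\leq E\leq E_0$. For a bounded function $\phi$, let
\begin{equation}
\mathcal{I}[\phi]:=\sum_{i:\,J_i=J}d_i\,e^{-\beta(E_i-E_0)}\,\phi(E_i-E_0).
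\end{equation}
The sharp count corresponds to the function $g(x)$ that equals $e^{\beta x}$ for $x\leq0$ and vanishes for $x>0$.

We bound $g$ by functions whose Fourier transforms are supported in $[-1,1]$, following a standard idea \cite{Vaaler}. Let $\rho$ be the probability density proportional to $x^{-4}\sin^4(x/4)$, and let
\begin{equation}
K(x):=\frac{x-\sin x}{x^3}=\frac14\int_{-1}^1(1-|t|)^2e^{itx}\,\rd t .
\end{equation}
Both have transforms supported in $[-1,1]$, and $K$ is bounded below by a positive multiple of $1/(1+x^2)$. Convolution with $\rho$ changes a unit step at $x_0$ by at most $\int_{|x'|\geq|x-x_0|}\rho(x')\rd x'\leq CK(x-x_0)$. As $g$ is a superposition of steps with total variation $2$, the functions
\begin{equation}
g_\uparrow:=\rho*g+CK*|\rd g|,\qquad g_\downarrow:=\rho*g-CK*|\rd g|
\end{equation}
are uniformly bounded and satisfy $g_\downarrow\leq g\leq g_\uparrow$. For either of them, the transform $\hat\phi(t):=\int\phi(x)e^{itx}\rd x$ vanishes for $|t|>1$. Since $\hat\rho=1+O(|t|)$, for $|t|\leq1$ we have
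\begin{equation}\label{eq-hat}
\hat\phi(t)=\frac{1}{\beta+it}+O(1).
\end{equation}

All the extra terms in $Z_p$, and all primaries with a negative $\Delta^\pm$, have $E_i\leq|J|+2$. The number of terms in this range is at most $4e^{s(|J|+2+k/2)}P(s)$ for any $s>0$. Choosing $s=S^{-1/2}$ in (\ref{eq-P}) shows that it is $e^{O(\sqrt S)}$. Each such term contributes $O(e^{\beta E_0})=O(e^{S/2})$ to $\mathcal{I}$. All other terms have $d_i=1$, so
\begin{equation}\label{eq-sandwich}
\mathcal{I}[g_\downarrow]-e^{S/2+O(\sqrt S)}\leq\mathcal{N}_J(S)\leq\mathcal{I}[g_\uparrow]+e^{S/2+O(\sqrt S)}.
\end{equation}

\paragraph{Evaluating the bounds}
Let $\phi$ be $g_\uparrow$ or $g_\downarrow$. Fourier inversion and projection onto spin $J$ give
\begin{equation}
\mathcal{I}[\phi]=\frac{1}{4\pi^2}\int_{-1}^1\rd t\int_{-\pi}^{\pi}\rd\vartheta\;\hat\phi(t)\,e^{\beta_+\Delta_0^++\beta_-\Delta_0^-}Z_p(\beta_+,\beta_-),
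\end{equation}
where $\beta_\pm=\beta+i(t\pm\vartheta)$. We now set $\beta_\pm=\beta(1+iy_\pm)$, so that $\rd t\,\rd\vartheta=\frac12\beta^2\rd y_+\rd y_-$, and apply (\ref{eq-mod}). Using $\pi^2k/\beta=S/4$, we find
\begin{align}
\mathcal{I}[\phi]=\frac{e^S}{4\pi}\int&\rd y_+\rd y_-\;\beta\hat\phi\;R\!\left(\frac{4\pi^2}{\beta_+},\frac{4\pi^2}{\beta_-}\right)\nonumber\\
&\times\prod_\pm\frac{1}{\sqrt{1+iy_\pm}}\exp\left[\gamma_\pm(1+iy_\pm)-\frac S4\,\frac{y_\pm^2}{1+iy_\pm}\right].\label{eq-int}
\end{align}
Let $y:=\max|y_\pm|$, which obeys $\beta y\leq\pi+1$. The smaller real part of the arguments of $R$ is $s=S/[k(1+y^2)]$.

In the region $y\geq3$, the product in (\ref{eq-int}) is $O(e^{-9S/40})$. In the same region,
\begin{equation}
\frac{2\pi^2k}{s}\leq\frac{(\pi+1)^2}{8\pi^2}\,S+O(S^{-1}),
\end{equation}
so (\ref{eq-P}) and (\ref{eq-Rbound}) give $R=O(S^3e^{0.218S})$. The region has area $O(S^2)$, and $9/40=0.225$. Its contribution is therefore exponentially small compared with $e^S/S$.

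In the region $y\leq3$ we have $s\geq S/10k$, so that $R=1$ up to an exponentially small error. By (\ref{eq-hat}),
\begin{equation}
\beta\hat\phi=\frac{1}{1+\frac i2(y_++y_-)}+O(S^{-1}).
\end{equation}
The integrand is bounded by a constant times $e^{-S(y_+^2+y_-^2)/40}$, so Laplace's method applies at $y_\pm=0$. It is uniform in $J$ because the $\gamma_\pm$ are bounded. The corrections of relative order $S^{-1/2}$ are odd in $y_\pm$ and integrate to zero, and each Gaussian integral gives $\sqrt{4\pi/S}$. Thus
\begin{equation}
\mathcal{I}[\phi]=\frac{e^S}{4\pi}\cdot\frac{4\pi}{S}\left(1+O(S^{-1})\right)
\end{equation}
for both choices of $\phi$. Substituting in (\ref{eq-sandwich}) proves (\ref{eq-count}).

\end{document}
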